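\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Av}{\mathsf{A}}
\newcommand{\X}{\mathcal{X}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\title{On the chaotic dynamics of the excitatory elapsed-time model\\ with a small transmission delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The elapsed-time model is an age-structured equation for a network of spiking neurons whose firing coefficient depends on the activity at a delay $d$. A steady state is known to be linearly unstable for every $d>0$ when a certain constant $A^*$ exceeds $1$. We prove that this instability leads to chaos, with no tuning of the firing coefficient. For every sigmoidal response and smooth concave recovery profile whose steady states all satisfy $A^*>1$, and for every small $d>0$, the equation has a compact invariant set with topological entropy at least $h_0/\sqrt d$ per unit time. The same holds for general excitatory coefficients under an explicit non-degeneracy condition. The sigmoidal networks also have infinitely many periodic solutions for every delay. The proof of chaos stores parameters in the initial datum and reduces the dynamics to a system of Riccati equations, in which we construct a horseshoe.
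\end{abstract}

\section{Introduction}

Large networks of spiking neurons are often described by nonlinear partial differential equations. Two standard families are the Fokker--Planck equations for integrate-and-fire neurons, structured by voltage, and the elapsed-time (ET) equation, structured by the time since the last spike; see the survey \cite{CR}. This article concerns the ET equation with a transmission delay $d$,
\begin{equation}\label{ET}
\begin{cases}
\partial_t n+\partial_a n+S(a,r(t-d))\,n=0, & a>0,\\
n(t,0)=r(t):=\int_0^\infty S(a,r(t-d))\,n(t,a)\,da.
\end{cases}
\end{equation}
Here $n(t,\cdot)$ is the probability density of the age $a$, $r$ is the activity of the network, and $S$ is the firing coefficient. We allow bounded measurable activities. For $d>0$ the equation is solved step by step, and the time-$d$ map $\mathcal T_d$ is continuous on
\[
\mathcal P=\{(n,r)\in L^1(\R^+)\times L^1(-d,0):\ n\ge0,\ \textstyle\int n=1,\ 0\le r\le\|S\|_\infty\}.
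\]

Our general hypothesis describes a smooth excitatory network:
\begin{equation}\label{HS}\tag{HS}
S\in C^3_b(\R^+\times\R^+),\quad \partial_rS\ge0,\quad S(0,r)=0,\quad S\ge s_0\one_{\{a\ge\sigma\}}\ \text{ for some } s_0,\sigma>0.
\end{equation}
The main example is the product of a sigmoidal response and a recovery profile:
\begin{equation}\label{HSs}\tag{HSs}
\begin{gathered}
S(a,r)=\varphi(r)q(a),\qquad q\ge0\text{ bounded, non-decreasing},\ q\not\equiv0,\\
\varphi\in C^3_b,\quad\varphi(0)>0,\quad\varphi'\ge0,\quad \varphi''>0\text{ on }(0,r_c),\quad\varphi''<0\text{ on }(r_c,\infty).
\end{gathered}
\end{equation}

The mathematical study of the model began with Pakdaman, Perthame and Salort \cite{PPS1,PPS2}. Convergence to equilibrium is known in perturbative regimes \cite{PPS1,MQW,CY}, and for inhibitory networks without delay \cite{PSR}. Periodic solutions with jumps were constructed for particular excitatory coefficients and $d=0$ in \cite{PPS2,TCPS}, and observed numerically with delay in \cite{STV}. Oscillations of inhibitory networks in the limit $d\to\infty$ were obtained in \cite{PSR}. For related models, Hopf bifurcations are proved in \cite{CTV} and chaos is reported numerically in \cite{PDD}.

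Write $\langle n,\psi\rangle=\int_0^\infty n\psi\,da$ and $F(r,n)=\langle n,S(\cdot,r)\rangle$. C\'aceres, Ca\~nizo and Torres \cite{CCT} associate with a steady state $(n^*,r^*)$ the constant
\[
A^*=\partial_rF(r^*,n^*),
\]
and prove that $|A^*|>1$ implies linear instability for every $d>0$. They conjecture that instability is accompanied by periodic solutions, and they expect that multiple periodic solutions make the equation chaotic for a suitable choice of $S$. We address both questions in the regime $A^*>1$. It turns out that no special choice of $S$ is needed.

\subsection{Main results of this article}

Equation \eqref{ET} says that $r(t)=F(r(t-d),n(t))$. Along each residue class of times modulo $d$, the activity thus iterates a one-dimensional map, and different classes may sit near different fixed points of that map. This motivates the following notion.

Let $r_0\ne r_1$ be positive and let $0<w<1$. Set
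\[
S_i=S(\cdot,r_i),\qquad B_i=\partial_rS(\cdot,r_i),\qquad \bar S=wS_0+(1-w)S_1.
\]
Let $L$ be the generator of the linear ET equation with coefficient $\bar S$, let $\bar n\propto\exp(-\int_0^a\bar S)$ be its stationary probability density, and put $A_i=\langle\bar n,B_i\rangle$. We call $(r_0,r_1,w)$ a \emph{folded state} if
\begin{equation}\label{fold}
F(r_i,\bar n)=r_i\ \ (i=0,1),\qquad A_0=1,\qquad A_1<1,\qquad \kappa:=\tfrac12\partial_r^2F(r_0,\bar n)\neq0.
\end{equation}
In analogy with \cite{CCT}, define $G_j=A_j\delta_0-B_j\bar n$ and $k_{ij}(u)=\langle e^{uL}G_j,S_i\rangle$. With hats denoting Laplace transforms, let
\begin{equation}\label{Delta}
\Delta=\widehat k_{00}\bigl(1-A_1-(1-w)\widehat k_{11}\bigr)+(1-w)\widehat k_{01}\widehat k_{10}.
\end{equation}
The folded state is \emph{non-resonant} if $\Delta$ has no zero on the imaginary axis.

\begin{thm}\label{thm-general}
Assume \eqref{HS} and that there is a non-resonant folded state. Then there exist $d_0,h_0>0$ such that, for every $0<d<d_0$, there is a compact set $\mathcal K_d\subset\mathcal P$ with $\mathcal T_d\mathcal K_d=\mathcal K_d$ and
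\[
\frac1d\,h_{\rm top}(\mathcal T_d|_{\mathcal K_d})\ge\frac{h_0}{\sqrt d}.
\]
\end{thm}

For sigmoidal networks this gives a criterion that involves only the steady states.

\begin{thm}[Chaos criterion]\label{thm-chaos}
Assume \eqref{HSs}, with $q\in C^3_b$ concave and $q(0)=0$. If every steady state satisfies $A^*>1$, then the conclusion of Theorem \ref{thm-general} holds.
\end{thm}

The last result needs neither a small delay nor a smooth profile. It covers the absolute refractory period $q=\one_{\{a>\sigma\}}$.

\begin{thm}[Periodic solutions]\label{thm-periodic}
Assume \eqref{HSs} and that every steady state satisfies $A^*>1$. Let $d\ge0$, and let $T>0$ be such that $d/T$ is an integer. Then \eqref{ET} has a non-constant $T$-periodic solution. In particular, for every delay there are periodic solutions with infinitely many different minimal periods.
\end{thm}

We make some observations on these statements.
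\begin{enumerate}
\item When the steady state is unique, the hypothesis on $A^*$ is exactly the excitatory half of the instability condition $|A^*|>1$ of \cite{CCT}. Examples are given in Section \ref{sec-examples}.
\item The proof constructs one entire solution for each sequence in $\{0,1\}^\Z$, and different sequences give distinguishable solutions. The entropy per unit time diverges as $d\to0$, so the limit of instantaneous transmission is very singular.
\item The feedback is monotone. For scalar retarded equations, monotone feedback leads to a Poincar\'e--Bendixson theorem \cite{MPS}. Here chaos comes from the interaction between the residue classes.
\item The chaotic activities have jumps, and we do not claim that $\mathcal K_d$ is attracting. By continuity of $\mathcal T_d$, solutions with continuous histories can follow them for any prescribed finite time. The constants $d_0,h_0$ are not explicit.
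\end{enumerate}

The novelty lies in using the initial datum as a set of parameters. Different residue classes can stay near different fixed points for all time, as is familiar for difference equations with continuous argument \cite{SMR}. Their proportions are then frozen, and we are free to choose them. We choose them so that the classes near $r_0$ follow a system of Riccati equations, and so that this system undergoes Shilnikov's saddle-saddle bifurcation \cite{Shi}. The relevant normal form does not depend on $S$.

The article is organized as follows. Section \ref{sec-linear} collects facts on the linear equation. Section \ref{sec-chaos} proves Theorems \ref{thm-general} and \ref{thm-chaos}, using a theorem on the Riccati system that is proved in Section \ref{sec-riccati}. Section \ref{sec-examples} contains the proof of Theorem \ref{thm-periodic} and examples, and Section \ref{sec-conclusion} lists open questions.

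\section{The linear equation revisited}\label{sec-linear}

Given a measurable input $J:\R\to\R^+$, consider
\begin{equation}\label{lin}
\partial_tn+\partial_an+S(a,J(t))n=0,\qquad n(t,0)=F(J(t),n(t)).
\end{equation}

\begin{lem}\label{lem-lin}
Assume \eqref{HS} or \eqref{HSs}. Equation \eqref{lin} has a unique solution $n[J]$ defined for all $t\in\R$ with values in probability densities. It satisfies $n[J]\le\|S\|_\infty$, and for some $C,\mu>0$,
\[
\|n[J](t)-n[\tilde J](t)\|_{1}\le C\int_0^\infty e^{-\mu u}|J-\tilde J|(t-u)\,du.
\]
\end{lem}

\begin{proof}
This is Doeblin's argument, as in \cite{CY}. In both cases $S\ge s_0\one_{\{a\ge\sigma\}}$ for some $s_0,\sigma>0$. From time $\sigma$ after the start, a mass of at least $e^{-\sigma\|S\|_\infty}$ has age at least $\sigma$, so the flux is bounded below. At time $2\sigma$ the density is therefore bounded below on $[0,\sigma]$, uniformly in $J$ and in the initial probability. Hence differences of probability solutions decay exponentially. Sending the initial time to $-\infty$ gives existence and uniqueness. The upper bound follows from the characteristics, and the last estimate from Duhamel's formula.
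\end{proof}

For the rest of this section assume \eqref{HS} and fix a folded state. For bounded Lipschitz $\psi$, write $\|\psi\|_{\rm Lip}=\|\psi\|_\infty+\|\psi'\|_\infty$, and let $\|\cdot\|_*$ be the dual norm. The solution $n=n[J]$ satisfies
\begin{equation}\label{weak}
\frac d{dt}\langle n,\psi\rangle=\bigl\langle n,\psi'+S(\cdot,J(t))(\psi(0)-\psi)\bigr\rangle .
\end{equation}
In particular, $n$ is Lipschitz in time for $\|\cdot\|_*$, uniformly in $J$. Put
\[
L^*\psi=\psi'+\bar S(\psi(0)-\psi),\qquad \psi_u=e^{uL^*}\psi,\qquad \theta^\psi_u=\psi_u(0)-\psi_u.
\]

\begin{lem}\label{lem-duhamel}
We have $|\theta_u^\psi|+|\partial_a\theta^\psi_u|+|\partial_u\theta^\psi_u|\le Ce^{-\mu u}\|\psi\|_{\rm Lip}$, and
\begin{equation}\label{duhamel}
\langle n(t)-\bar n,\psi\rangle=\int_0^\infty\bigl\langle n(t-u),\,(S(\cdot,J(t-u))-\bar S)\,\theta^\psi_u\bigr\rangle\,du.
\end{equation}
\end{lem}

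\begin{proof}
Doeblin's argument gives $\|\psi_u-\langle\bar n,\psi\rangle\|_\infty\le Ce^{-\mu u}\|\psi\|_\infty$. Applied to $L^*\psi$, which has zero mean under $\bar n$, it shows that $\partial_u\psi_u$ decays exponentially. So does $\partial_a\psi_u=\partial_u\psi_u-\bar S\theta_u^\psi$. To get \eqref{duhamel}, differentiate $\langle n(t-u),\psi_u\rangle$ in $u$ by \eqref{weak} and integrate.
\end{proof}

Define the kernels
\[
k_j^\psi(u)=\langle\bar n,B_j\theta_u^\psi\rangle=\langle e^{uL}G_j,\psi\rangle\qquad(u\ge0),
\]
extended by zero to $u<0$. Then $k_{ij}=k_j^{S_i}$, and $(k_j^\psi)'=k_j^{L^*\psi}$ on $u>0$. Hence $k_{ij}$ and its first two derivatives decay exponentially. We also set
\[
c=\langle\bar n,S_0B_0\rangle=-k_{00}(0),\qquad c_1=\langle\bar n,S_0(S_1-S_0)\rangle,\qquad c_2=\langle\bar n,S_0B_1\rangle=-k_{01}(0).
\]
Since $A_0=1$, the function $B_0$ is positive somewhere. There $S_0>0$ and $S_1\ne S_0$. By monotonicity in $r$, it follows that $c>0$ and $c_1\ne0$.

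\section{Chaos in the nonlinear system}\label{sec-chaos}

\subsection{The reduced Riccati system}

We first explain the scaling. Put $\eps=\sqrt d$, $\tau=t/\eps$ and $s=t/d\in\T=\R/\Z$. On a residue class near $r_0$, write $r=r_0+\eps v/\kappa$. The iteration is then close to an Euler scheme, with step $\eps$, for a Riccati equation $v'=v^2+\xi(\tau)-m(s)^2$. Here $\xi$ measures the slow variation of $F(r_0,n(t))$, and $m(s)$ comes from its $d$-periodic ripple. Each class follows one of the two bounded solutions, close to $\pm m(s)$, and their average drives $\xi$. This leads to the system
\begin{equation}\label{ric}
v_\pm'=v_\pm^2+\xi-m^2,\qquad \xi'=-\frac12\int_\T\bigl[(W+b)v_++(W-b)v_-\bigr]ds+f(\tau),
\end{equation}
for $U=(\xi,v_+,v_-)\in\mathcal E=\R\times H^2(\T)\times H^2(\T)$. The forcing $f$ will collect the errors.

\begin{thm}\label{thm-ric}
Let $W,m$ be smooth positive functions on $\T$, with $m$ non-constant and $\int_\T W/(4m^2)=1$. Put $m_*=\min m$. There are a smooth function $b$ with $|b|<W$ and constants $C,T_0,T_1,\delta_1,\eta_0>0$ with the following property.

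For every $\omega\in\{0,1\}^\Z$ and every continuous $g:\R\to[-\eta_0,\eta_0]$, there are a $C^1$ time change $\vartheta$, with $\vartheta(0)=0$ and $\frac12\le\vartheta'\le2$, and an entire solution $U$ of \eqref{ric} with $f=g\circ\vartheta$, such that:
\begin{enumerate}
\item $\|U(\tau)\|_{\mathcal E}\le C$ and $|v_\pm\mp m|\le m_*/4$.
\item For fixed $\omega$, the pair $(U,\vartheta)$ depends continuously on $g$, for locally uniform convergence.
\item If $\omega,\tilde\omega$ differ at an index in $\{0,\dots,N-1\}$, then for any $g,\tilde g$ the corresponding functions $\xi,\tilde\xi$ differ by at least $\delta_1$ somewhere in $[-T_1,NT_0+T_1]$.
\end{enumerate}
\end{thm}

The proof is left for Section \ref{sec-riccati}. To apply the theorem, fix a small $\delta>0$ and set
\[
\lambda(s)=w+\delta\cos2\pi s,\qquad P(s)=\frac{\delta}{2\pi}\sin2\pi s,\qquad W=c\lambda,\qquad m^2=m_0^2-\kappa c_1P.
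\]
We choose $m_0$ so that $\int W/(4m^2)=1$. For $\delta=0$ the solution is $m_0^2=cw/4$, and it persists for small $\delta$ by the implicit function theorem. Let $b$ be given by Theorem \ref{thm-ric}, and put $\lambda_\pm=(W\pm b)/(2c)>0$. The last equation in \eqref{ric} reads
\begin{equation}\label{xieq}
\xi'=-c\int_\T(\lambda_+v_++\lambda_-v_-)\,ds+f.
\end{equation}

\subsection{Reformulation as a fixed-point problem}

Cut $\T$ into $\lceil1/\eps\rceil$ equal arcs. Cut each arc $I$ into three intervals of lengths $\int_I\lambda_+$, $\int_I\lambda_-$ and $\int_I(1-\lambda)$. Let $E_+,E_-,E_1\subset\R$ be the sets of times $t$ for which $t/d$ falls in an interval of the corresponding type. These sets are $d$-periodic. The function $\chi=\one_{E_+\cup E_-}-w$ has zero mean, and its zero-mean primitive is
\begin{equation}\label{prim}
d\,P(t/d)+O(d\eps).
\end{equation}
We denote by $\Av h(t)=\frac1d\int_{t-d}^th$ the average over one delay.

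Fix $\omega\in\{0,1\}^\Z$. Let $\mathcal C$ be the set of quadruples $(g,u_+,u_-,y)$ of functions on $\R$ such that
\begin{gather*}
\|g\|_\infty\le(c+1)\eps^{1/2},\qquad\|u_\pm\|_\infty\le\eps^{1/2},\qquad\|y\|_\infty\le\eps^{3/2},\\
\operatorname{Lip}y\le C_1,\qquad\operatorname{Lip}g,\ \operatorname{Lip}u_\pm\le C_d.
\end{gather*}
The constant $C_1$ will be independent of $d$, and $C_d$ will be chosen last. The set $\mathcal C$ is convex, and compact for locally uniform convergence.

Given an element of $\mathcal C$, let $\xi,v_\pm,\vartheta,f$ be provided by Theorem \ref{thm-ric}. Define
\begin{gather*}
V_\pm(t)=v_\pm(t/d,t/\eps),\qquad R_\pm=r_0+\frac\eps\kappa(V_\pm+u_\pm),\qquad R_1=r_1+y,\\
J(t)=R_i(t-d)\ \text{ for }t\in E_i,\qquad n=n[J],\qquad\nu=n-\bar n,\qquad X=\langle\nu,S_0\rangle,\\
\Xi(t)=\frac d\kappa\bigl(\xi(t/\eps)-m_0^2\bigr),\qquad Z=\Av X-\Xi,\\
\bar u=\Av\Bigl(\sum_\pm\one_{E_\pm}u_\pm(\cdot-d)\Bigr),\qquad e(t)=\frac\eps\kappa\Bigl(\frac{f(t/\eps)}c+\bar u(t)\Bigr).
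\end{gather*}
We obtain a solution of \eqref{ET} as soon as $R_i(t)=F(R_i(t-d),n(t))$ for all three branches. In what follows $d$ is small, and $O(\cdot)$ is uniform in $t$, $d$, $\omega$, $C_d$ and the element of $\mathcal C$. Note that $e=O(\eps^{3/2})$ and $\Xi=O(d)$.

\begin{lem}\label{lem-est}
For $\|\psi\|_{\rm Lip}\le1$ we have
\begin{align}
\langle\nu,\psi\rangle&=k_0^\psi*e+(1-w)k_1^\psi*y+O(d),\label{a}\\
X-\Av X&=c_1d\,P(t/d)+O(d\eps),\label{b}\\
Z'+Z&=(\partial_t+1)\bigl(k_{00}*e+(1-w)k_{01}*y\bigr)+O(d).\label{c}
\end{align}
In particular, $\|\nu\|_*\le C(\|e\|_\infty+\|y\|_\infty+d)$.
\end{lem}

\begin{proof}
Put $\alpha=\sum_\pm\one_{E_\pm}(R_\pm(\cdot-d)-r_0)$ and $\alpha_1=\one_{E_1}y(\cdot-d)$. Both are $O(\eps)$. Uniformly in $a$,
\begin{equation}\label{taylor}
S(\cdot,J)-\bar S=\chi\,(S_0-S_1)+\alpha B_0+\alpha_1B_1+O(d).
\end{equation}
The functions $v_\pm$ are Lipschitz in $(s,\tau)$. By the construction of $E_\pm$ and by \eqref{xieq},
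\begin{equation}\label{avalpha}
\Av\alpha=\frac\eps\kappa\Bigl(\int_\T\sum_\pm\lambda_\pm v_\pm(s,t/\eps)\,ds+\bar u\Bigr)+O(d)=-\frac{\Xi'}c+e+O(d).
\end{equation}

Insert \eqref{taylor} into \eqref{duhamel}. The function $u\mapsto\langle n(t-u),(S_0-S_1)\theta_u^\psi\rangle$ and its derivative are bounded by $Ce^{-\mu u}$, by \eqref{weak} and Lemma \ref{lem-duhamel}. Since $\chi$ has a primitive of size $O(d)$, an integration by parts shows that the term with $\chi$ is $O(d)$. Hence $\|\nu\|_*=O(\eps)$. We may then replace $n$ by $\bar n$ in the other terms, at a cost $O(d)$:
\[
\langle\nu,\psi\rangle=k_0^\psi*\alpha+k_1^\psi*\alpha_1+O(d).
\]
The kernels have bounded variation. So replacing $\alpha$ by $\Av\alpha$ and $\alpha_1$ by $\Av\alpha_1$ costs $O(d\eps)$, and $k_0^\psi*\Xi'=O(\|\Xi\|_\infty)=O(d)$. Since $y$ is Lipschitz, $\Av\alpha_1=(1-w)y+O(d)$. Together with \eqref{avalpha}, this gives \eqref{a}.

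Next, use \eqref{weak} with $\psi=S_0$, recalling that $S_0(0)=0$ and $\langle\bar n,L^*S_0\rangle=0$:
\begin{equation}\label{Xprime}
X'=\langle\nu,L^*S_0\rangle+\chi\,\langle n,S_0(S_1-S_0)\rangle-c\alpha-c_2\alpha_1+O(d).
\end{equation}
Thus $X'=c_1\chi+O(\eps)$, and \eqref{b} follows from \eqref{prim}.

Finally, apply $\Av$ to \eqref{Xprime}. The two brackets are Lipschitz in time. So the term with $\chi$ averages to $O(d)$, and the first term changes by $O(d)$. By \eqref{avalpha}, and by \eqref{a} with $\psi=L^*S_0$,
\[
(\Av X)'=\Xi'-ce-(1-w)c_2y+k_0^{L^*S_0}*e+(1-w)k_1^{L^*S_0}*y+O(d).
\]
This says that $Z'=(k_{00}*e+(1-w)k_{01}*y)'+O(d)$. Adding $Z=X+O(d)$ and using \eqref{a} gives \eqref{c}.
\end{proof}

We now solve the equations of the three branches, with $n$ given.

\begin{lem}\label{lem-branch}
\begin{enumerate}
\item The equation $r_1+y^\sharp(t)=F(r_1+y^\sharp(t-d),n(t))$ has a unique small bounded solution. Its Lipschitz constant is bounded independently of $d$ and $C_1$, and
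\begin{equation}\label{ysharp}
(1-A_1)y^\sharp=\langle\nu,S_1\rangle+O(d).
\end{equation}
\item For each sign, there is a unique $u^\sharp_\pm$ with $\|u^\sharp_\pm\|_\infty\le m_*/8$ such that $R=r_0+\frac\eps\kappa(V_\pm+u_\pm^\sharp)$ solves
\[
R(t)=F(R(t-d),n(t))-Z(t).
\]
Its Lipschitz constant has a bound that depends on $d$ but not on $C_d$, and
\begin{equation}\label{usharp}
\|u_\pm^\sharp\|_\infty\le C\Bigl(\eps^{-1}\sup_t\|\nu(t)\|_*+\eps\Bigr).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Since $0\le A_1<1$ and $\|\nu\|_*=O(\eps)$, the first equation is a contraction near $0$, with a solution of size $O(\eps)$. Comparing it with its translates gives the Lipschitz bound. A Taylor expansion then gives \eqref{ysharp}.

For the second equation, put $\mathcal N=\sup_t\|\nu(t)\|_*$, which is $O(\eps^{3/2})$. By \eqref{b},
\[
X-Z=\Xi+c_1dP(t/d)+O(d\eps)=\frac d\kappa(\xi-m^2)+O(d\eps).
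\]
Hence, for bounded $v$, \eqref{fold} gives
\[
\frac\kappa\eps\Bigl(F\bigl(r_0+\tfrac\eps\kappa v,n(t)\bigr)-Z(t)-r_0\Bigr)=v+\eps\bigl(v^2+\xi(t/\eps)-m(t/d)^2\bigr)+O(\mathcal N+d).
\]
The $v$-derivative of the remainder is also $O(\mathcal N+d)$. By \eqref{ric},
\[
V_\pm(t)=V_\pm(t-d)+\eps\bigl(V_\pm(t-d)^2+\xi(t/\eps)-m(t/d)^2\bigr)+O(d).
\]
The equation for $u=u^\sharp_\pm$ is therefore
\[
u(t)-(1\pm2\eps m)u(t-d)=\eps\bigl[2(V_\pm\mp m)u+u^2\bigr](t-d)+O(\mathcal N+d).
\]
Since $m(t/d)$ is constant on residue classes, a geometric series inverts the left side on bounded functions, with norm at most $1/(2\eps m_*)$. On $|u|\le m_*/8$, the right side has Lipschitz constant at most $\eps m_*$. The contraction principle gives existence, uniqueness and \eqref{usharp}. All the data of the equation are Lipschitz in $t$ with constants independent of $C_d$, so comparison with translates gives the Lipschitz bound.
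\end{proof}

\subsection{Proof of Theorem \ref{thm-general}}

\textbf{Step 1: the linear operator.} On pairs of bounded functions, define
\[
\mathbb L(e,y)=\begin{pmatrix}(\partial_t+1)\bigl(k_{00}*e+(1-w)k_{01}*y\bigr)\\ k_{10}*e+(1-w)k_{11}*y-(1-A_1)y\end{pmatrix}.
\]
Then $\mathbb L=\mathbb L_\infty+H*$, where the kernel $H$ is integrable and of bounded variation, and
\[
\mathbb L_\infty=-\begin{pmatrix}c&(1-w)c_2\\0&1-A_1\end{pmatrix}.
\]
The determinant of the symbol of $\mathbb L$ is $-(z+1)\Delta(z)$, which does not vanish on $i\R$. By Wiener's lemma on the whole line \cite[Chapter 2]{GLS}, we have $\mathbb L^{-1}=\mathbb L_\infty^{-1}+\varrho\,*$ with $\varrho\in L^1(\R)$. The identity
\[
\varrho=-\mathbb L_\infty^{-1}H\mathbb L_\infty^{-1}-\mathbb L_\infty^{-1}H*\varrho
\]
shows that $\varrho$ has bounded variation. So $\varrho\,*$ maps bounded functions to Lipschitz functions.

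\medskip
\textbf{Step 2: the map.} Consider the residual
\[
\mathcal R=\bigl(Z'+Z,\ (1-A_1)(y^\sharp-y)\bigr).
\]
By \eqref{a}, \eqref{c} and \eqref{ysharp}, we have $\mathcal R=\mathbb L(e,y)+O(d)$. Therefore
\begin{equation}\label{newton}
(\hat e,\hat y):=(e,y)-\mathbb L^{-1}\mathcal R=O(d).
\end{equation}
Let $\hat u_\pm$ be $u^\sharp_\pm$ truncated pointwise to $[-\eps^{1/2},\eps^{1/2}]$. Define $\hat g$ by
\[
\hat g(\vartheta(\tau))=c\Bigl(\frac\kappa\eps\hat e-\bar u\Bigr)(\eps\tau).
\]
By \eqref{newton}, the quadruple $(\hat g,\hat u_+,\hat u_-,\hat y)$ satisfies the supremum bounds in the definition of $\mathcal C$.

We check the Lipschitz bounds. We have $\hat y=y^\sharp-(\varrho*\mathcal R)_2$ with $\mathcal R=o(1)$. So $\operatorname{Lip}\hat y\le C_1$ for small $d$, if $C_1$ exceeds by one the bound in Lemma \ref{lem-branch}(1). Also
\[
\hat e=\Bigl(e-\frac{\Xi'}c\Bigr)+\frac{(\Av X)'+Z}c-\frac{(1-w)c_2}{c}(y^\sharp-y)-(\varrho*\mathcal R)_1 .
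\]
The forcing $f$ cancels in the first bracket, by \eqref{xieq}. Every term is thus Lipschitz, with a constant independent of $C_d$. So is $\bar u$. We now choose $C_d$ larger than the resulting bounds for $\hat g$ and $\hat u_\pm$, and we obtain a map from $\mathcal C$ to itself.

This map is continuous. For $U,\vartheta$ and $n$ this follows from Theorem \ref{thm-ric} and Lemma \ref{lem-lin}. For $y^\sharp$ and $u_\pm^\sharp$ it follows from uniqueness and the Lipschitz bounds. Finally, $\mathbb L^{-1}$ is convolution with a finite measure. The Schauder--Tychonoff theorem gives a fixed point.

\medskip
\textbf{Step 3: the fixed point is a solution.} At the fixed point, $\hat e=e$ and $\hat y=y$. Hence $\mathcal R=0$. This gives $y=y^\sharp$, and $Z=0$ because $Z$ is bounded on $\R$.

Moreover $(e,y)=O(d)$ by \eqref{newton}. Hence $\|\nu\|_*=O(d)$ by Lemma \ref{lem-est}, and $u^\sharp_\pm=O(\eps)$ by \eqref{usharp}. The truncation is therefore inactive, and $u_\pm=u^\sharp_\pm$.

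All three branches now satisfy $R_i(t)=F(R_i(t-d),n(t))$. Setting $r=R_i$ on $E_i$, we obtain an entire solution $(n^\omega,r^\omega)$ of \eqref{ET}. The identity $Z=0$ reads
\begin{equation}\label{readout}
\xi(t/\eps)=m_0^2+\frac{\kappa}{d^2}\int_{t-d}^t\bigl(F(r_0,n^\omega(t'))-r_0\bigr)\,dt'.
\end{equation}

\textbf{Step 4: entropy.} The functions $R_i$ have a common Lipschitz bound, independent of $\omega$. Consider all entire solutions whose activity agrees, on each $E_i$, with a function satisfying this bound. Let $\mathcal K_d$ be the set of their states at time $0$. It is compact by Ascoli's theorem and Lemma \ref{lem-lin}, and $\mathcal T_d\mathcal K_d=\mathcal K_d$.

For $t\in[(j+1)d,(j+2)d]$, the right side of \eqref{readout} is a Lipschitz function of the state at time $jd$, uniformly in $j$. Take $2^N$ sequences with distinct words on $\{0,\dots,N-1\}$. By Theorem \ref{thm-ric}(3), the corresponding orbits of $\mathcal T_d$ are pairwise separated within a common window of $NT_0/\eps+O_d(1)$ steps. The separation is at least a positive number independent of $N$. Hence $h_{\rm top}(\mathcal T_d|_{\mathcal K_d})\ge\eps\log2/T_0$, and we take $h_0=\log2/T_0$. \qed

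\subsection{Application: sigmoidal firing coefficients}

The first lemma shows, for a general coefficient, that the condition $A^*>1$ forces a fold. For a probability measure $\pi$ on $[0,\|S\|_\infty]$, let $n_\pi$ be the stationary density for the coefficient $\int S(\cdot,r)\,d\pi(r)$.

\begin{lem}\label{lem-fold}
Assume \eqref{HS} and that every steady state has $A^*>1$. There is a measure $\pi$ whose support has at least two points and consists of fixed points of $F(\cdot,n_\pi)$. At each of these points except the largest, $F(r,n_\pi)-r$ has a local minimum. If \eqref{HSs} also holds, then $\pi=w\delta_{r_0}+(1-w)\delta_{r_1}$ for a folded state $(r_0,r_1,w)$.
\end{lem}

\begin{proof}
Let $\mathcal A(n)$ be the set of fixed points $r$ of $F(\cdot,n)$ such that $F(r',n)\ge r'$ for all $r'\le r$. It contains the smallest fixed point, and it has a closed graph in $n$. Consider the correspondence that sends $\pi$ to the probability measures supported in $\mathcal A(n_\pi)$. It has non-empty convex values and a closed graph, so the Kakutani--Fan--Glicksberg theorem gives a fixed point $\pi$. If $\pi=\delta_r$, then $(n_\pi,r)$ is a steady state with $A^*\le1$, which is excluded. This proves the first two assertions.

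Under \eqref{HSs}, put $h(r)=F(r,n_\pi)-r=\langle n_\pi,q\rangle\varphi(r)-r$. Its derivative increases strictly up to $r_c$ and then decreases strictly. A local minimum $r_0$ with $h(r_0)=0$ must therefore satisfy $r_0<r_c$ and $h''(r_0)>0$. Then $h$ has exactly one other zero $r_1>r_0$, and $h'(r_1)<0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-chaos}}]
The hypotheses imply \eqref{HS}, so Lemma \ref{lem-fold} gives a folded state. We show that it is non-resonant.

Write $\bar S=\bar\varphi q$ and $k(u)=\langle e^{uL}G,q\rangle$, where $G=\langle\bar n,q\rangle\delta_0-q\bar n$. Then $k_{ij}=\varphi(r_i)\varphi'(r_j)k$, so
\[
\Delta=\varphi(r_0)\varphi'(r_0)(1-A_1)\,\widehat k.
\]
Let $z\in i\R$ and $\phi=\int_0^\infty e^{-zu}e^{uL}G\,du$. Then $\phi$ has zero mass, and $\phi'+(z+\bar S)\phi=-q\bar n$ for $a>0$. Put
\[
M(a)=\int_a^\infty\phi,\qquad Q(a)=\int_a^\infty\bar S'M.
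\]
Both are $O((1+a)\bar n)$. We have $M(0)=0$ and $\widehat k(z)=Q(0)/\bar\varphi$. Integrating the equation for $\phi$ over $(a,\infty)$ gives
\begin{equation}\label{Meq}
M'+(z+\bar S)M+Q=-\bar n/\bar\varphi.
\end{equation}
Suppose that $Q(0)=0$. Multiply \eqref{Meq} by $\bar S'\overline M/\bar n=-\overline Q'/\bar n$, integrate, and take real parts. The right side contributes zero. Since $(1/\bar n)'=\bar S/\bar n$, integration by parts yields
\[
\int_0^\infty\frac{(\bar S\bar S'-\bar S'')|M|^2+\bar S|Q|^2}{\bar n}\,da=0.
\]
Now $\bar S''\le0\le\bar S'$, $\bar S>0$ on $(0,\infty)$, and $\bar S'>0$ near $0$. Hence $Q\equiv0$, and $M=0$ near $0$. This contradicts \eqref{Meq}. So $\Delta\neq0$ on $i\R$, and Theorem \ref{thm-general} applies.
\end{proof}

\section{A horseshoe for the Riccati system}\label{sec-riccati}

This section proves Theorem \ref{thm-ric}. Apart from the objects in that statement, its notation is independent of Section \ref{sec-chaos}. We use the following result of Shilnikov \cite{Shi}; see also \cite[Chapter 7]{Kuz} and \cite{HSa}.

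\begin{thm}[Saddle-saddle bifurcation]\label{thm-shil}
Consider a sufficiently smooth one-parameter family of vector fields in $\R^3$. Suppose that at parameter $0$ an equilibrium with eigenvalues $\lambda_-<0$, $0$ and $\lambda_+>0$ undergoes a generic saddle-node bifurcation. Suppose that it has two homoclinic orbits which leave and return along the center direction, and along which the center-unstable and center-stable manifolds are transverse.

Then, for small parameters on the side without equilibria, the orbits that remain near the equilibrium and the two homoclinic orbits form a compact hyperbolic set. Recording which homoclinic orbit is followed at each turn conjugates the return map of this set to the shift on $\{0,1\}^\Z$.
\end{thm}

Until Subsection \ref{sec-forcing} we take $f=0$.

\subsection{Reduction to three dimensions}

Put $\kappa_0=\int W/(16m^4)$. Since $m$ is non-constant, the functions $m,m^{-1},m^{-3},m^{-5},m^{-7}$ are linearly independent. We can thus choose smooth functions $b_0,\dots,b_4$ with
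\begin{equation}\label{moments}
\int b_jm=\kappa_0\delta_{0j},\qquad\int b_j(2m)^{1-2i}=-\kappa_0\delta_{ij}\quad(1\le i\le4).
\end{equation}
We take $b=\sum\beta_jb_j$, with $\beta\in\R^5$ small. Let $x=(v_++v_-)/2$ and $y=(v_+-v_-)/2$. Then $y'=2xy$ and $\xi'=-\int Wx-\int by$. Consequently
\begin{equation}\label{K}
K:=-\frac1{\kappa_0}\Bigl(\xi+\frac12\int W\log\frac ym\Bigr)\qquad\text{satisfies}\qquad K'=\frac1{\kappa_0}\int by.
\end{equation}

For $\beta=0$, the point $U_0=(0,m,-m)$ is an equilibrium, and its linearization is a bounded operator on $\mathcal E$. Outside the real set $\pm2m(\T)$, the spectrum consists of the zeros of
\[
z\Bigl(1-\int\frac W{4m^2-z^2}\Bigr)=-z^3\int\frac{W}{4m^2(4m^2-z^2)}.
\]
So the only spectrum on $i\R$ is the eigenvalue $0$, of algebraic multiplicity three. The generalized kernel corresponds to the solutions of the linearized equation that are polynomial in $\tau$. For these, $\xi$ is an arbitrary polynomial of degree at most two, and the linear part of $K$ equals $\xi''$.

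The center manifold theorem with parameters \cite[Chapter 2]{HI} gives a three-dimensional local invariant manifold, of any prescribed finite smoothness. We may use $(\xi,p,K)$, where $p=\xi'$, as coordinates on it. The reduced vector field is
\[
\X=p\,\partial_\xi+\Phi\,\partial_p+\sum_j\beta_j\Psi_j\,\partial_K,\qquad\Psi_j=\frac1{\kappa_0}\int b_jy.
\]
For $\beta=0$, system \eqref{ric} is reversible under $(\xi,v_+,v_-)\mapsto(\xi,-v_-,-v_+)$. We choose the manifold to respect this symmetry \cite{HI}, so that $\Phi$ is even in $p$ when $\beta=0$.

Give $\xi,p,K$ the weights $2,3,4$. Write $O_n$ for a function whose Taylor expansion at $0$ contains only monomials of weight at least $n$.

\begin{lem}\label{lem-nf}
At $\beta=0$ we have
\[
\Phi=K-2\xi^2+O_5,\qquad\Psi_j=f_j+O_{2j+1},\qquad\partial_{\beta_j}\Phi=O_{2j}.
\]
Here, with $A=K-2\xi^2$,
\begin{gather*}
f_0=1,\qquad f_1=\xi,\qquad f_2=A+\xi^2,\qquad f_3=2\xi A+2\xi^3+p^2,\\
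f_4=7A^2-22\xi p^2+6\xi^2A+5\xi^4.
\end{gather*}
\end{lem}

\begin{proof}
On the center manifold,
\begin{equation}\label{inv}
\X v_\pm=v_\pm^2+\xi-m^2.
\end{equation}
Let $\beta=0$. The linear part of $\Phi$ is $K$, so $\X$ raises weights by one. Iterating \eqref{inv} gives
\begin{equation}\label{expansion}
v_\pm=\pm m-\sum_{n=1}^8\frac{a_n}{(\pm2m)^n}+O_{10},\qquad a_1=\xi,\quad a_{n+1}=\X a_n+\sum_{i+j=n}a_ia_j,
\end{equation}
with $a_n=O_{n+1}$. This is the classical recursion for the conserved densities of the Korteweg--de Vries equation \cite{MGK}. Since $a_2=p$ and $a_3=\Phi+\xi^2$,
\[
\log\frac ym=-\frac\xi{2m^2}-\frac{\Phi+2\xi^2}{8m^4}+O_6.
\]
Inserting this in \eqref{K} gives the formula for $\Phi$.

By \eqref{moments} and \eqref{expansion}, we have $\Psi_0=1+O_{10}$, and $\Psi_j=a_{2j-1}+O_{10}$ for $j\ge1$. To leading weight, $\X\xi=p$, $\X p=A$ and $\X A=-4\xi p$. The recursion then gives the leading parts
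\[
a_3=f_2,\qquad a_4=0,\qquad a_5=f_3,\qquad a_6=6pA,\qquad a_7=f_4.
\]

For the last assertion, let a dot denote $\partial_{\beta_j}$ at $\beta=0$, with $(\xi,p,K)$ fixed. By \eqref{inv},
\[
2v_\pm\dot v_\pm-\X\dot v_\pm=\dot\Phi\,\partial_pv_\pm+\Psi_j\,\partial_Kv_\pm.
\]
Suppose that $\dot\Phi=O_n$ with $0\le n<2j$. The right side is $-\dot\Phi/(4m^2)+O_{n+1}$. Since $\X$ raises weights, we get $\dot v_\pm=\mp\dot\Phi/(8m^3)+O_{n+1}$. Differentiating the definition of $K$ gives $\int W\dot y/y=0$, and hence $\dot\Phi=O_{n+1}$. The claim follows by induction on $n$.
\end{proof}

Now replace $(\xi,p,K)$ by $(\rho^2\xi,\rho^3p,\rho^4K)$, use the time $\rho\tau$, and put $\beta_j=\eta\,\alpha_j\rho^{5-2j}$. We fix $\rho>0$ small first, and then $\eta>0$ much smaller. By Lemma \ref{lem-nf}, the reduced system becomes
\begin{equation}\label{scaled}
\begin{aligned}
\xi'&=p,\\
p'&=K-2\xi^2+O(\rho)+\eta\,O(\rho)+O_\rho(\eta^2),\\
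K'&=\eta\bigl(f_\alpha+O(\rho)\bigr)+O_\rho(\eta^2),\qquad f_\alpha=\textstyle\sum_j\alpha_jf_j.
\end{aligned}
\end{equation}
The estimates hold on compact sets, with any fixed number of derivatives. The terms of first order in $\eta$ are linear in $\alpha$.

\subsection{Two homoclinic orbits}

Let $\rho=\eta=0$ and $K=2k^4$, with $k$ near $1$. The planar system has a saddle at $(\xi,p)=(-k^2,0)$, with the homoclinic loop
\[
\xi=-k^2+V,\qquad V=3k^2\operatorname{sech}^2(k\tau).
\]
We need the value of $f_j$ at the saddle and two integrals along the loop:
\[
D_j=f_j|_{V=0},\qquad M_j=\int_\R Vf_j\,d\tau,\qquad J_j=\int_\R(f_j-D_j)\,d\tau\qquad(k=1).
\]
For $k=1$ we have $A=4V-2V^2$ and $p^2=4V^2-\frac43V^3$. The integrals of $V,V^2,\dots,V^5$ are $6$, $12$, $\frac{144}5$, $\frac{2592}{35}$, $\frac{6912}{35}$. This gives the following table.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|r|r|r}
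j&f_j\text{ on the loop}&D_j&M_j&J_j\\\hline
0&1&1&6&0\\
1&-1+V&-1&6&6\\
2&1+2V-V^2&1&\frac65&0\\
3&-2-2V+10V^2-\frac{10}3V^3&-2&\frac{36}7&12\\
4&5+4V+170V^2-\frac{604}3V^3+\frac{151}3V^4&5&\frac{138}{35}&-\frac{48}7
\end{array}
\]
By homogeneity, for general $k$ the value of $f_\alpha$ at the saddle and the integral $\int Vf_\alpha$ are
\[
D(k)=\sum_j\alpha_jD_jk^{2j},\qquad M(k)=\sum_j\alpha_jM_jk^{2j+1}.
\]
Put also $J=\sum_j\alpha_jJ_j$.

The conditions $D(1)=D'(1)=0$ give $\alpha_1=2\alpha_2-6\alpha_3+20\alpha_4$ and $\alpha_0=\alpha_2-4\alpha_3+15\alpha_4$. The conditions $M(1)=M'(1)=0$ then become
\[
7\alpha_2-20\alpha_3+78\alpha_4=0,\qquad7\alpha_2-10\alpha_3+66\alpha_4=0.
\]
So the linear map $\alpha\mapsto(D,D',M,M')(1)$ is onto $\R^4$. Its kernel is spanned by
\begin{equation}\label{alphastar}
\alpha^*=(87,-92,-270,42,35),\quad\text{for which}\quad D''(1)=4224,\quad M''(1)=9216,\quad J=-288.
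\end{equation}

\begin{lem}\label{lem-horse}
There are arbitrarily small $\beta$ for which the reduced system has a hyperbolic set $\Lambda$ as in Theorem \ref{thm-shil}, arbitrarily close to $U_0$.
\end{lem}

\begin{proof}
For $\eta=0$ and small $\rho$, the variable $K$ is conserved and the curve of saddles persists. The loops persist too, by reversibility, since the unstable separatrix crosses $p=0$ transversally.

For small $\eta$, the curve of saddles continues to a normally hyperbolic curve $\Gamma$, which we parametrize by $K=2k^4$. Its stable and unstable manifolds $W^s,W^u$, and their fibers, depend smoothly on the parameters \cite{Fen}. Let $\Sigma$ be the part of $\{p=0\}$ near $\xi=2$. We define four smooth functions of $(k,\eta,\alpha)$.
\begin{itemize}
\item The flow on $\Gamma$ is $K'=\eta\mathfrak D$.
\item The curves $W^u\cap\Sigma$ and $W^s\cap\Sigma$ are graphs over $K$. The difference of their $\xi$-coordinates is $\eta\mathfrak M$.
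\item The point of $W^s\cap\Sigma$ with coordinate $K$ lies on the stable fiber of the point $K+\eta\mathfrak J_+$ of $\Gamma$. Likewise, the point of $W^u\cap\Sigma$ lies on the unstable fiber of $K+\eta\mathfrak J_-$.
\end{itemize}
At $\eta=0$ these functions are linear in $\alpha$, and they depend only on the terms of \eqref{scaled} of order at most one in $\eta$. As $\rho\to0$, they therefore converge in $C^2$, as functions of $k$, to their values for the system
\[
\xi''=K-2\xi^2,\qquad K'=\eta f_\alpha.
\]

We compute these values. Clearly $\mathfrak D=D$. Let $E$ be the energy $\frac12p^2+\frac23\xi^3-K\xi$, minus its value at the saddle with the same $K$. Then $E'=-\eta(\xi+k^2)f_\alpha$, and $E=O(\eta^2)$ on $\Gamma$. So $\mathfrak M$ is $M$ times a smooth non-vanishing function of $k$. Finally, integrating the equation for $K$ over half of the loop, on which $f_\alpha$ is even in $\tau$, gives $\mathfrak J_\pm=\pm J/2$ at $k=1$.

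Fix $\rho$ small. By the surjectivity above and the implicit function theorem, for every small $\eta>0$ there is $\alpha$ near $\alpha^*$ such that
\[
\mathfrak D=\partial_k\mathfrak D=\mathfrak M=\partial_k\mathfrak M=0\qquad\text{at }k=1.
\]
By \eqref{alphastar}, we also have $\partial_k^2\mathfrak D>0$, $\partial_k^2\mathfrak M\ne0$ and $\mathfrak J_+<0<\mathfrak J_-$ there. Fix such an $\eta$. Using surjectivity again, change $\alpha$ slightly, keeping $\mathfrak D=\partial_k\mathfrak D=0$ at $k=1$, so that the double zero of $\mathfrak M$ splits into two simple zeros. These can be made as close to $k=1$ as we wish.

The point $K=2$ of $\Gamma$ is now a non-degenerate saddle-node with one positive and one negative eigenvalue, and $K'>0$ on both sides of it. The two zeros of $\mathfrak M$ give two orbits along which $W^u$ and $W^s$ meet transversally. Since $\mathfrak J_+<0<\mathfrak J_-$, each of them lies on the stable fiber of a point with $K<2$, and on the unstable fiber of a point with $K>2$. Both therefore converge to the saddle-node along the center direction, in both directions of time.

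Varying $\alpha$ so that $\mathfrak D$ becomes positive at $k=1$ unfolds the saddle-node generically, and Theorem \ref{thm-shil} applies. Taking $\rho$, and then $\eta$, small makes $\Lambda$ close to $U_0$ and $\beta$ small.
\end{proof}

\subsection{Persistence under forcing}\label{sec-forcing}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-ric}}]
Fix $\beta$ and $\Lambda$ as in Lemma \ref{lem-horse}, so small that $|b|<W$ and $|v_\pm\mp m|\le m_*/8$ on $\Lambda$. Write \eqref{ric} as $U'=\mathcal G(U)+f\mathbf e$, with $\mathbf e=(1,0,0)$. Take a cross-section of $\Lambda$ made of two disjoint discs, one for each symbol. Let $\gamma$ be the orbit with itinerary $\omega$ that starts on this section. We use the usual shadowing argument with a time change; see \cite{YGL} for a similar treatment of functional perturbations.

Consider the linear equation
\begin{equation}\label{var}
u'=D\mathcal G(\gamma)u+\ell\,\mathcal G(\gamma)+h,
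\end{equation}
with unknowns $u(\vartheta)\in\mathcal E$ and $\ell(\vartheta)\in\R$. Use as coordinates the center component of $U$ and the deviation of its hyperbolic component from the center manifold. Since the manifold is invariant, \eqref{var} is triangular in these coordinates.

The deviation solves a linear equation whose operator is a small perturbation of the hyperbolic part of the linearization at $U_0$. It has an exponential dichotomy, provided $\Lambda$ and $\beta$ were taken small enough. The center component solves the inhomogeneous variational equation of $\X$ along $\gamma$. We solve it using the hyperbolic splitting of $\Lambda$, choosing $\ell$ to cancel the component along the flow. This gives a linear solution operator $h\mapsto(u,\ell)$. It is bounded uniformly in $\gamma$, both in the supremum norm and in the norm with weight $e^{-\mu_0|\vartheta|}$, for some $\mu_0>0$.

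Now look for $\tilde U=\gamma+u$ solving
\[
\frac{d\tilde U}{d\vartheta}=(1+\ell)\bigl(\mathcal G(\tilde U)+g(\vartheta)\mathbf e\bigr).
\]
This is \eqref{var} with $h=g\mathbf e+O(|u|^2+|\ell||u|+|\ell||g|)$. For small $g$, the contraction principle gives a solution with $\|u\|_\infty+\|\ell\|_\infty\le C\|g\|_\infty$. The map is also a contraction in the weighted norm, so $(u,\ell)$ depends continuously on $g$ for locally uniform convergence. Let $\vartheta(\tau)$ be the inverse of $\tau=\int_0^\vartheta(1+\ell)$. Then $U=\tilde U\circ\vartheta$ solves \eqref{ric} with $f=g\circ\vartheta$, and assertions 1 and 2 hold.

For assertion 3, we measure distances in the supremum norm over $s$, which induces the same topology on the compact set $\Lambda$. Return times to the section are bounded above and below. Using flow boxes around the two discs, we find $\delta_0,T_0>0$ with the following property. Suppose that two orbits of $\Lambda$ start on the section, are run with speeds in $[\frac12,2]$, and stay $\delta_0$-close on $[0,NT_0]$. Then their crossings can be matched one by one, so their first $N$ symbols agree.

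Decrease $\eta_0$ so that $\|u\|_\infty\le\delta_0/4$. If $\omega$ and $\tilde\omega$ differ among their first $N$ symbols, the two forced solutions are then at least $\delta_0/2$ apart somewhere in $[0,NT_0]$. Their components satisfy
\[
(v_\pm-\tilde v_\pm)'=(v_\pm+\tilde v_\pm)(v_\pm-\tilde v_\pm)+\xi-\tilde\xi,\qquad\pm(v_\pm+\tilde v_\pm)\ge m_*.
\]
Hence
\[
|v_\pm-\tilde v_\pm|(\tau)\le\int_\R e^{-m_*|\tau-\tau'|}|\xi-\tilde\xi|(\tau')\,d\tau'.
\]
Since $\xi$ and $\tilde\xi$ are bounded, assertion 3 follows with $T_1$ large and $\delta_1$ small.
\end{proof}

\section{Periodic solutions and examples}\label{sec-examples}

\subsection{Periodic solutions for every delay}

We use Fryszkowski's selection theorem \cite{Fry}: a lower semicontinuous correspondence from a compact metric space to the non-empty closed decomposable subsets of $L^1(0,T)$ has a continuous selection. A set is decomposable if, together with $r$ and $\tilde r$, it contains $\one_Er+\one_{E^c}\tilde r$ for every measurable $E$.

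\begin{proof}[\textbf{Proof of Theorem \ref{thm-periodic}}]
For any input $J$, the function $\langle n[J](t),q\rangle$ takes values in a fixed interval $[Y_0,\|q\|_\infty]$ with $Y_0>0$, by the proof of Lemma \ref{lem-lin}. It also has a fixed Lipschitz bound, because $n[J]$ is bounded and $q$ has bounded variation. Let $\mathcal Y$ be the compact convex set of $T$-periodic functions with these bounds.

For a number $Y>0$, let $\Gamma(Y)$ be the set of points where $Y\varphi(r)-r$ changes sign. By \eqref{HSs}, it has between one and three elements. It is lower semicontinuous in $Y$, since sign changes persist. For a function $Y\in\mathcal Y$, put
\[
\mathcal S(Y)=\{r\in L^1(0,T):\ r(t)\in\Gamma(Y(t))\text{ a.e.}\}.
\]
These sets are non-empty, closed and decomposable. Taking nearest points and using dominated convergence shows that $\mathcal S$ is lower semicontinuous.

Let $\mathcal Y_0\subset\mathcal Y$ be the closed set of constants $\langle n^*,q\rangle$ given by steady states. For $Y\in\mathcal Y_0$, the condition $A^*>1$ implies that $Y\varphi(r)-r$ has three simple zeros $r_-<r^*<r_+$. For such $Y$, replace $\mathcal S(Y)$ by the single function $r_-\one_{(0,T/2)}+r_+\one_{(T/2,T)}$. This function is continuous in $Y\in\mathcal Y_0$, so the modified correspondence is still lower semicontinuous. Let $r[Y]$ be a continuous selection, extended periodically.

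By Lemma \ref{lem-lin}, the map $Y\mapsto\langle n[r[Y]],q\rangle$ is continuous from $\mathcal Y$ to itself. Schauder's theorem gives a fixed point $Y$. Put $r=r[Y]$ and $n=n[r]$. Since $r(t-d)=r(t)$ and $r=Y\varphi(r)=F(r,n)$, the pair $(n,r)$ solves \eqref{ET}. If $r$ were constant, this would be a steady state, so $Y\in\mathcal Y_0$. But then $r[Y]$ is not constant, a contradiction. Finally, $T$ can be taken arbitrarily small, which gives infinitely many minimal periods.
\end{proof}

\subsection{Examples}

Under \eqref{HSs}, the steady states solve $r=\Theta(\varphi(r))$, where
\[
\Theta(\lambda)^{-1}=\int_0^\infty e^{-\lambda\int_0^aq}\,da,\qquad\text{and}\qquad A^*=\frac{r^*\varphi'(r^*)}{\varphi(r^*)}.
\]
The hypothesis on $A^*$ thus says that the elasticity $r\varphi'/\varphi$ exceeds $1$ at every steady state. Take any $q$ as in Theorem \ref{thm-chaos}, for example $q(a)=1-e^{-a}$. Then $\int_0^aq<aq(a)$, and an integration by parts gives $\lambda\Theta'/\Theta<1$.

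Consider the Hill function, of the type used in \cite[Example 2]{CCT},
\[
\varphi(r)=\frac{\theta^2+Rr^2}{\theta^2+r^2},\qquad R>9.
\]
Its largest elasticity is $2(\sqrt R-1)/(\sqrt R+1)>1$. It is attained at $r=\theta R^{-1/4}$, where $\varphi=\sqrt R$. For $\theta=R^{1/4}\Theta(\sqrt R)$, this point is a steady state with $A^*>1$. If $R$ is close to $9$, the elasticity of $\Theta\circ\varphi$ is less than $1$ everywhere, so the steady state is unique. The same holds for all nearby $(R,\theta)$. Each of these networks has infinitely many periodic solutions for every delay, and is chaotic for every small positive delay.

\section{Conclusions and perspectives}\label{sec-conclusion}

For sigmoidal networks whose steady states all have $A^*>1$, we have confirmed the conjecture of \cite{CCT} on periodic solutions, for every delay. When the recovery is smooth and concave and the delay is small, the same condition implies chaos, with no further choice of the firing coefficient. For general excitatory coefficients, Lemma \ref{lem-fold} still produces a fold, and Theorem \ref{thm-general} applies when that fold is non-degenerate in the sense of \eqref{fold} and non-resonant.

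Several questions remain open. Our invariant sets use residue classes on a repelling branch, and we do not know whether chaotic attractors also occur in this regime. The proof of chaos does not cover the absolute refractory period, for which $q$ is discontinuous and the analogue of $\Delta$ vanishes at $2\pi i/\sigma$. It does not cover delays of order one either. Finally, a distributed delay couples the residue classes directly, and it would be interesting to know how long the solutions constructed here survive when the delay kernel is narrow.

\begin{thebibliography}{99}

\bibitem{CCT} M.~J. C\'aceres, J.~A. Ca\~nizo, N.~Torres. On the local stability of the elapsed-time model in terms of the transmission delay and interconnection strength. arXiv:2504.17358, 2025.

\bibitem{CY} J.~A. Ca\~nizo, H.~Yolda\c{s}. Asymptotic behaviour of neuron population models structured by elapsed-time. Nonlinearity 32, 2019.

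\bibitem{CR} J.~A. Carrillo, P.~Roux. Nonlinear partial differential equations in neuroscience: from modelling to mathematical theory. arXiv:2501.06015, 2025.

\bibitem{CTV} Q.~Cormier, E.~Tanr\'e, R.~Veltz. Hopf bifurcation in a mean-field model of spiking neurons. Electron. J. Probab. 26, 2021.

\bibitem{Fen} N.~Fenichel. Geometric singular perturbation theory for ordinary differential equations. J. Differential Equations 31, 1979.

\bibitem{Fry} A.~Fryszkowski. Continuous selections for a class of non-convex multivalued maps. Studia Math. 76, 1983.

\bibitem{GLS} G.~Gripenberg, S.-O. Londen, O.~Staffans. Volterra Integral and Functional Equations. Cambridge University Press, 1990.

\bibitem{HI} M.~Haragus, G.~Iooss. Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems. Springer, 2011.

\bibitem{HSa} A.~J. Homburg, B.~Sandstede. Homoclinic and heteroclinic bifurcations in vector fields. In Handbook of Dynamical Systems, vol.~3. Elsevier, 2010.

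\bibitem{Kuz} Yu.~A. Kuznetsov. Elements of Applied Bifurcation Theory, 3rd ed. Springer, 2004.

\bibitem{MPS} J.~Mallet-Paret, G.~R. Sell. The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems with delay. J. Differential Equations 125, 1996.

\bibitem{MQW} S.~Mischler, C.~Qui\~ninao, Q.~Weng. Weak and strong connectivity regimes for a general time elapsed neuron network model. J. Stat. Phys. 173, 2018.

\bibitem{MGK} R.~M. Miura, C.~S. Gardner, M.~D. Kruskal. Korteweg--de Vries equation and generalizations II. Existence of conservation laws and constants of motion. J. Math. Phys. 9, 1968.

\bibitem{PDD} V.~Painchaud, N.~Doyon, P.~Desrosiers. Beyond Wilson--Cowan dynamics: oscillations and chaos without inhibition. arXiv:2204.00583, 2022.

\bibitem{PPS1} K.~Pakdaman, B.~Perthame, D.~Salort. Dynamics of a structured neuron population. Nonlinearity 23, 2010.

\bibitem{PPS2} K.~Pakdaman, B.~Perthame, D.~Salort. Relaxation and self-sustained oscillations in the time elapsed neuron network model. SIAM J. Appl. Math. 73, 2013.

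\bibitem{PSR} B.~Perthame, C.~Rieutord, D.~Salort. Strongly nonlinear age structured equation, time-elapsed model and large delays. arXiv:2503.09157, 2025.

\bibitem{STV} M.~Sep\'ulveda, N.~Torres, L.~M. Villada. Well-posedness and numerical analysis of an elapsed time model with strongly coupled neural networks. arXiv:2310.02068, 2023.

\bibitem{SMR} A.~N. Sharkovsky, Yu.~L. Maistrenko, E.~Yu. Romanenko. Difference Equations and Their Applications. Kluwer, 1993.

\bibitem{Shi} L.~P. Shilnikov. On a new type of bifurcation of multidimensional dynamical systems. Soviet Math. Dokl. 10, 1969.

\bibitem{TCPS} N.~Torres, M.~J. C\'aceres, B.~Perthame, D.~Salort. An elapsed time model for strongly coupled inhibitory and excitatory neural networks. Physica D 425, 2021.

\bibitem{YGL} J.~Yang, J.~Gimeno, R.~de la Llave. Parameterization method for state-dependent delay perturbation of an ordinary differential equation. SIAM J. Math. Anal. 53, 2021.

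\end{thebibliography}

\end{document}
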